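\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calC{\mathcal{C}}
\newcommand\calH{\mathcal{H}}
\newcommand\calL{\mathcal{L}}
\newcommand\calM{\mathcal{M}}
\newcommand\calN{\mathcal{N}}
\newcommand\calT{\mathcal{T}}
\newcommand\EC{E_\calC}
\newcommand\MB{\calM^1_\calB}
\newcommand\Bo{\mathrm{Bo}_\eps}
\newcommand\Core{\mathrm{Core}_\eps}
\newcommand\pl{\mathrm{pl}}
\newcommand\rel{\mathrm{rel}}
\newcommand\loc{\mathrm{loc}}
\newcommand\weakto{\rightharpoonup}
\newcommand\LL{\,\llcorner\,}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sym{sym}
\DeclareMathOperator\skw{skew}
\newtheorem{theorem}{Theorem}[section]
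\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\begin{center}
{\LARGE Dislocations in a three-dimensional lattice:\\[1mm]
a short proof of the line-tension limit}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We give a short proof of the theorem of Conti, Garroni and Ortiz on the $\Gamma$-convergence of a harmonic crystal with dilute dislocations to the sum of an elastic energy and a relaxed line-tension energy. The dislocation measure is read off from the Burgers circuits of the mesh. The lower bound follows by testing the discrete strain with the stress of a straight dislocation, and the recovery sequence is explicit. The argument needs no extension of strains into the cores, no Bourgain--Brezis estimate, and no result on semidiscrete models.
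\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A dislocation in a crystal with lattice spacing $\eps$ stores an energy of order $\eps^2\log\frac1\eps$ per unit length. Deriving the coefficient of this term from interactions between atoms is a basic problem in the mathematical theory of plasticity. A general lattice framework for it was set up by Ariza and Ortiz \cite{AO}. In two dimensions, where dislocations are points, discrete models were analyzed for example in \cite{Pon,ADLPP}.

In three dimensions the limit was first identified for semidiscrete models, in which a continuum elastic energy is regularized near the dislocation lines \cite{CGO15,GMS,CGMar}. If the lines are dilute, the rescaled energies converge to
\begin{equation}\label{eq:intro}
 \int_\Omega\frac12\C\eta\cdot\eta\,dx+\int_\gamma\psi_\C^\rel(b,t)\,d\calH^1 .
\end{equation}
Here $\eta$ is a curl-free strain, $\gamma$ is the dislocation line, $t$ its tangent and $b$ its Burgers vector. The density $\psi_\C^\rel$ is the relaxation, in the sense of \cite{CGMas}, of the energy of straight dislocations. Conti, Garroni and Ortiz \cite[Theorem~5.2]{CGO24} proved that \eqref{eq:intro} is also the $\Gamma$-limit of a fully discrete model with general harmonic interactions and crystallographic slip. Their proof compares the lattice energy with that of a mollified strain, and extends the strain into the cores through a system of cylinders and balls. It then uses a rigidity estimate at the critical exponent \cite{CG}, together with the compactness theorem, the cell problem and the Green's function estimates of the semidiscrete theory.

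The purpose of this paper is to prove the same result, Theorem~\ref{thm:main} below, directly. The argument rests on three observations.

First, the mesh already carries a dislocation measure. The circulations around its triangles form a closed chain with multiplicities in the lattice of Burgers vectors. Moving the nodes of this chain to nearby points of the dilute curve changes it very little, even when tested with H\"older continuous functions (Proposition~\ref{prop:measure}). This replaces the extension into the cores, and reduces the compactness of the strains to the classical lemma of Lions and Ne\v cas.

Second, the orthogonal projection of a cluster deformation onto the homogeneous ones gives a strain whose elastic energy is below the discrete energy, without any error. This strain agrees weakly with the usual interpolation, by one summation by parts (Lemma~\ref{lem:compare}). This replaces the mollification.

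Third, the stress of a straight dislocation is the sum of a term which measures circulation and of the curl of a \emph{bounded} field. Testing with it gives the sharp lower bound near a segment, with a relative error that vanishes as $\eps\to0$ (Lemma~\ref{lem:cell}). This replaces the cell problem.

For the upper bound we integrate a corrected Biot--Savart field along the bonds, and obtain the plastic slip from a graph-theoretic argument. Apart from classical facts, we only use the relaxation theory for energies on curves from \cite{CGMas}, which gives $\psi_\C^\rel$ its meaning and involves neither lattices of atoms nor elasticity. It is recalled in Theorem~\ref{thm:relax}.

Several of the tools come from earlier work. The description of dislocations as cycles of a lattice complex is that of \cite{AO}, and a bound on their number by the discrete energy appears in two dimensions in \cite{ADLPP}. The interpolation is by the edge elements of Whitney and N\'ed\'elec \cite{Whi,Ned}. Pushing a chain onto a skeleton is the idea of the deformation theorem \cite{FF}. Korn's inequality for incompatible fields was derived from the Lions--Ne\v cas lemma in \cite{LN}, and its uniform validity on domains with a thin hole was used in \cite{GLP,CGO15}. Stress functions are classical in dislocation theory \cite{HL}. The splitting of the energy into thin cylinders and a far field, and the reduction of the upper bound to polygons, follow \cite{CGO15,CGO24}.

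One point in the statement needs care. If the Burgers vectors do not span $\R^3$ and, at the same time, $\Omega$ is not simply connected, then some curl-free fields $\eta$ are not limits of admissible strains at all. In that case the upper bound cannot hold exactly as it is stated in \cite{CGO24}. We identify the missing condition, which is void in all other cases, and prove the upper bound for every $\eta$ that satisfies it (Remark~\ref{rem:periods}). As in \cite{CGO24}, diluteness is assumed throughout.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:fields} associates continuum strains and a dislocation measure to a discrete configuration, and Section~\ref{sec:line} estimates the energy near the lines. The main theorem is stated and proved in Section~\ref{sec:gamma}.

\section{The discrete model}\label{sec:model}

The model is the one of \cite{CGO24}. Throughout, $\Omega\subseteq\R^3$ is a bounded Lipschitz open set with connected boundary; in particular it is connected. We write $B_r(A)$ for the open $r$-neighbourhood of $A$ and $\Omega_r:=\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. The curl and the divergence of matrix fields act on rows, and $\tau$ is the unit tangent of an oriented curve.

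\subsection{Kinematics and energy}

We fix a Bravais lattice $\calL\subseteq\R^3$, a finite set of bonds $\calN=-\calN\subseteq\calL\setminus\{0\}$ and a finite cluster $\calC\subseteq\calL$ containing $0$. We assume that a unit cell $T_*\ni0$ of $\calL$ is divided into tetrahedra with vertices in $\calC$ and edges in $\calN$, whose $\calL$-translates form a conforming mesh. We fix a number $k_*\ge2\max_{y\in\calC}|y|$ such that every $h\in\calN$ is joined to $0$ by a path of mesh edges inside $B_{k_*}(0)$.

Let $\calC_\calN:=\{(y,h)\in\calC\times\calN:y+h\in\calC\}$, and let $D_\calC$ be the space of maps $\zeta:\calC_\calN\to\R^3$ with $\zeta(y,h)=-\zeta(y+h,-h)$. A matrix $A$ defines the homogeneous deformation $\xi^A(y,h):=Ah$.

\begin{definition}
A cluster energy is a quadratic form $\EC$ on $D_\calC$ such that $\EC[\zeta+\xi^S]=\EC[\zeta]$ for all skew matrices $S$ and, for some $c_0>0$,
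\begin{equation}\label{eq:coerc}
 \EC[\zeta]\ge c_0\min_{S\text{ skew}}\sum|\zeta(y,h)-Sh|^2 .
\end{equation}
The sum runs over the bonds between vertices of the tetrahedra of $T_*$. The symmetric tensor $\C$ of elastic constants is defined by
\[
 W(A):=\frac12\C A\cdot A:=\frac{\EC[\xi^A]}{|T_*|}.
\]
\end{definition}

Thus $W(A)$ is comparable to $|\sym A|^2$, and $\C A$ is always a symmetric matrix.

On scale $\eps$ the bonds are $\Bo:=\{(x,h)\in(\eps\calL\cap\Omega)\times\calN:x+\eps h\in\Omega\}$. A \emph{discrete strain} is a map $\xi:\Bo\to\R^3$ with $\xi(x,h)=-\xi(x+\eps h,-h)$. An example is the gradient $d_\eps u(x,h):=(u(x+\eps h)-u(x))/\eps$ of a displacement $u:\eps\calL\cap\Omega\to\R^3$. Setting $\xi_x(y,h):=\xi(x+\eps y,h)$, the energy in $\omega\subseteq\Omega$ is
\[
 E_\eps[\xi,\omega]:=\sum_{x\in\eps\calL:\ x+\eps\calC\subseteq\omega}\eps^3\EC[\xi_x].
\]
On each tetrahedron of the scaled mesh contained in $\Omega$, we define $L\xi$ as the matrix $A$ which minimizes the sum of $|Ah-\xi(x,h)|^2$ over the edges $(x,x+\eps h)$. Elsewhere $L\xi:=0$.

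\subsection{Crystallographic slip}

A set of slip systems is a finite family of pairs $(b_l,m_l)$ of nonzero orthogonal vectors, with $b_l\in\calL$ and $m_l$ in the dual lattice. The $b_l$ generate the lattice $\calB$ of Burgers vectors. We assume that the family is \emph{complete}: $\calB$ has a basis $\hat b_1,\dots,\hat b_{n'}$ such that each $\hat b_j$ occurs in two slip systems with linearly independent normals. A \emph{plastic strain} is a discrete strain of the form
\[
 \xi^\pl(x,h)=\sum_l\zeta_l(x,h)(m_l\cdot h)\,b_l,\qquad\text{with }\zeta_l(x,h)\in\R,\quad\zeta_l(x,h)(m_l\cdot h)\in\Z .
\]
The \emph{circulation} of $\xi$ along a closed path of bonds is the sum of $\eps\xi$ over these bonds. If $\xi=d_\eps u-\xi^\pl$, all circulations belong to $\eps\calB$. The following converse will be used for the upper bound.

\begin{lemma}\label{lem:gauge}
Assume that the circulations of a discrete strain $\xi$ belong to $\eps\calB$, and vanish on closed paths contained in a straight line. Then $\xi=d_\eps u-\xi^\pl$ for a displacement $u$ and a plastic strain $\xi^\pl$.
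\end{lemma}

\begin{proof}
Summing $\eps\xi$ along a spanning forest of the graph of bonds gives $u_0$ such that $d_\eps u_0-\xi=\sum_jq_j\hat b_j$ with integer-valued $q_j$. A closed path of bonds parallel to $\hat b_j$ lies on a line, so the sum of $q_j$ along it vanishes. Hence there is $n_j:\eps\calL\cap\Omega\to\Z$ with $q_j(x,h)=n_j(x+\eps h)-n_j(x)$ whenever $h\parallel\hat b_j$. For $u:=u_0-\eps\sum_jn_j\hat b_j$ we obtain $d_\eps u-\xi=\sum_jq_j'\hat b_j$, where the integer $q_j'(x,h)$ vanishes if $h\parallel\hat b_j$. For all other $h$, completeness gives a slip system $(\hat b_j,m_l)$ with $m_l\cdot h\ne0$, and we take $\zeta_l:=q_j'/(m_l\cdot h)$.
\end{proof}

\subsection{Dilute configurations}

The core $\Core(\xi)$ is the set of $x\in\Omega_{k_*\eps}$ such that $B_{k_*\eps}(x)$ contains a closed path of bonds with nonzero circulation.

\begin{definition}\label{def:dilute}
A finite union $\gamma$ of closed segments in $\overline\Omega$, without free ends in $\Omega$, is $(k,\alpha)$-dilute if the following holds. The segments have length at least $k$, disjoint segments have distance at least $\alpha k$, and intersecting segments share an endpoint at which they form an angle of at least $\alpha$.
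\end{definition}

We fix $m\ge k_*$ and positive parameters $k_\eps$, $\alpha_\eps$ with
\begin{equation}\label{eq:dilute}
 k_\eps\to0,\qquad\alpha_\eps\to0,\qquad\frac{\log(\alpha_\eps k_\eps)}{\log\eps}\to0 .
\end{equation}
The admissible class $\calA_\eps$ consists of the strains $\xi=d_\eps u-\xi^\pl$ such that $\Core(\xi)\subseteq B_{m\eps}(\gamma)$ for some $(k_\eps,\alpha_\eps)$-dilute curve $\gamma$. We mostly drop the index from $k_\eps$ and $\alpha_\eps$, and abbreviate
\[
 \ell:=\log\frac1\eps,\qquad\delta:=m\eps,\qquad R:=(\alpha k)^2 .
\]
By \eqref{eq:dilute}, $\eps^s/R\to0$ for every $s>0$. The sets $\eps T_*$ and $\eps\calC$ lie in the closed ball of radius $\delta/2$ around $0$.

The midpoints of the segments of $\gamma$ have mutual distance at least $\alpha k/4$. There are therefore at most $c(\alpha k)^{-3}$ segments, and
\begin{equation}\label{eq:volume}
 |B_{2R}(\gamma)|\le c(\alpha k)^{-3}R^2=c\,\alpha k\to0 .
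\end{equation}

\section{The continuum fields}\label{sec:fields}

In this section and in Section~\ref{sec:segment} we consider $\xi\in\calA_\eps$, with an associated curve $\gamma$, such that
\begin{equation}\label{eq:bound}
 E_\eps[\xi,\Omega]\le M\eps^2\ell ,
\end{equation}
and we assume that $\eps$ is small. Constants $c$ may depend on the model, on $\Omega$ and on $M$. These constants, and all terms $o(1)$, are uniform in $\xi$ and $\gamma$.

\subsection{Two interpolations}

The first interpolation keeps track of the energy. For $\zeta\in D_\calC$ let $\Pi\zeta$ be the symmetric matrix $A$ which minimizes $\EC[\zeta-\xi^A]$. This is an orthogonal projection with respect to $\EC$. Hence $\Pi$ is linear, $\Pi\xi^A=\sym A$ for all $A$, and $|T_*|W(\Pi\zeta)\le\EC[\zeta]$. For almost every $x$ there is a unique $[x]\in\eps\calL$ with $x\in[x]+\eps T_*$. We set $P\xi(x):=\Pi\xi_{[x]}$ on $\Omega_{2\delta}$, and obtain
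\begin{equation}\label{eq:P}
 \int_{\Omega_{2\delta}}W(P\xi)\,dx\le E_\eps[\xi,\Omega].
\end{equation}

The second interpolation keeps track of the circulation. We denote by $c_T$ and $c_F$ the barycenters of a tetrahedron $T$ and of a face $F$ of the scaled mesh. Let $\calT$ be the set of tetrahedra with $c_T\in\Omega_{2\delta}$; they cover $\Omega_{3\delta}$. On $T\in\calT$, with vertices $x_i$ and barycentric coordinates $\vartheta_i$, we set
\[
 \beta:=\sum_{i<j}\eps\,\xi\Bigl(x_i,\frac{x_j-x_i}\eps\Bigr)\otimes(\vartheta_iD\vartheta_j-\vartheta_jD\vartheta_i).
\]
This is the Whitney interpolation. Its line integral along each edge is $\eps\xi$, and it equals $A$ if $\xi=\xi^A$ on the edges of $T$. Its tangential components do not jump across faces, so that the distribution $\curl\beta$ is a function, constant on each $T$.

For a face $F$ of $T$, oriented by the outer normal, let $\eps b_{T,F}$ be the circulation of $\xi$ along $\partial F$. By Stokes' theorem this is the flux of $\curl\beta$ through $F$. We have
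\begin{equation}\label{eq:cycle}
 b_{T,F}\in\calB,\qquad\sum_Fb_{T,F}=0,\qquad b_{T',F}=-b_{T,F}\quad\text{if }F=T\cap T'.
\end{equation}
We call $F$ and $T$ \emph{defective} if $b_{T,F}\ne0$.

\begin{lemma}\label{lem:basic}
Let $T\in\calT$ and $x:=[c_T]$. Then:
\begin{enumerate}
\item $\int_T|\sym\beta|^2dy+\eps^3\sum_F|b_{T,F}|^2\le c\,\eps^3\EC[\xi_x]$.
\item $|\beta-L\xi|\le c\sum_F|b_{T,F}|$ on $T$. If $T$ is not defective, $\beta$ is constant on $T$.
\item If $T$ is defective, then $\dist(c_T,\gamma)<\delta$. In particular, $\curl\beta=0$ outside $B_{2\delta}(\gamma)$.
\end{enumerate}
Moreover, for every $p\in[1,2)$,
\begin{equation}\label{eq:global}
 \|\sym\beta\|_{L^2(\Omega_{3\delta})}\le c\,\eps\ell^{1/2},\qquad
 \sum_{T,F}|b_{T,F}|\le c\,\frac\ell\eps,\qquad
 \|\beta-L\xi\|_{L^p(\Omega_{3\delta})}=o(\eps).
\end{equation}
\end{lemma}

\begin{proof}
The quantities $\sym\beta$, $b_{T,F}$ and $\beta-L\xi$ are linear in the six edge values of $\xi$ and invariant under scaling. The first two vanish for $\xi=\xi^S$ with $S$ skew, so (i) follows from \eqref{eq:coerc}. If all $b_{T,F}$ vanish, the edge values are those of some $\xi^A$, and $\beta=L\xi=A$. By linearity this gives (ii). If $T$ is defective, then $c_T\in\Core(\xi)$ because $T\subseteq B_{k_*\eps}(c_T)$, and (iii) follows. Since $\calB$ is discrete, $|b|^p\le c|b|^2$ on $\calB$ for $p\in[1,2]$. Summing (i) and (ii) and using \eqref{eq:bound}, we obtain the first two bounds in \eqref{eq:global} and $\|\beta-L\xi\|_{L^p}^p\le c\eps^2\ell$.
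\end{proof}

Away from the core the two interpolations agree in a weak sense.

\begin{lemma}\label{lem:compare}
Let $\varphi$ be a Lipschitz matrix field with compact support in $\Omega$ and with $\dist(\supp\varphi,\gamma\cup\partial\Omega)\ge8\delta$. Set $V:=B_{2\delta}(\supp\varphi)$. For $p\in\{1,2\}$, with dual exponent $p'$, and every skew matrix $S$,
\[
 \Bigl|\int\varphi\cdot(P\xi-\sym\beta)\,dx\Bigr|\le c\,\eps\|D\varphi\|_{L^{p'}}\|\beta-S\|_{L^p(V)} .
\]
\end{lemma}

\begin{proof}
Replacing $\xi$ by $\xi-\xi^S$, we may assume that $S=0$. Fix $(y,h)\in\calC_\calN$ and set $a:=\eps y$, $a':=\eps(y+h)$. Let $x\in\supp\varphi$. On $B_{3\delta}(x)$ we have $\beta=Dv$ for a continuous, piecewise affine $v$, whose increments along mesh edges are $\eps\xi$. The point $[x]+a$ is not in the core, and is joined to $[x]+a'$ by mesh edges inside $B_{k_*\eps}([x]+a)$. Therefore $\eps\xi_{[x]}(y,h)=v([x]+a')-v([x]+a)$.

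The function $w(z):=v([z])-v(z)$ does not depend on the choice of the local potential $v$. Since $\beta$ is constant on each tetrahedron, $\|w\|_{L^p}\le c\eps\|\beta\|_{L^p}$ on every cell contained in $V$. Using $[x+a]=[x]+a$ and $[x+a']=[x]+a'$, we find for almost every $x\in\supp\varphi$
\[
 \xi_{[x]}(y,h)-\beta(x)h=\int_0^1\bigl(\beta(x+a+s\eps h)-\beta(x)\bigr)h\,ds+\frac{w(x+a')-w(x+a)}\eps .
\]
We multiply by an entry of $\varphi$, integrate, and move the translations onto $\varphi$. Since $\|\varphi(\cdot-z)-\varphi\|_{L^{p'}}\le|z|\,\|D\varphi\|_{L^{p'}}$, the result is bounded by $c\eps\|D\varphi\|_{L^{p'}}\|\beta\|_{L^p(V)}$. This concludes the proof, because each entry of $P\xi(x)-\sym\beta(x)=\Pi(\xi_{[x]}-\xi^{\beta(x)})$ is a fixed linear combination of the components of these differences.
\end{proof}

\subsection{The dislocation measure}

For $\omega\subseteq\R^3$ open, $\MB(\omega)$ is the set of finite measures $b\otimes t\,\calH^1\LL\Gamma$ which are divergence-free in $\omega$, where $\Gamma\subseteq\omega$ is $1$-rectifiable with tangent $t$ and $b:\Gamma\to\calB$. Such a measure is \emph{polyhedral} if $\Gamma$ is a finite union of segments, with $b$ constant on each. We write $[\varphi]_s$ for the H\"older seminorm of exponent $s$.

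\begin{proposition}\label{prop:measure}
There is a measure $\mu_\eps=b\otimes t\,\calH^1\LL\gamma$, with $b:\gamma\to\calB$ piecewise constant, which is divergence-free in $\Omega_{5\delta}$ and has the following property. For $s\in(0,1]$, $\eps$ small depending on $s$, and every Lipschitz field $\varphi$ with compact support in $\Omega_{5\delta}$,
\begin{equation}\label{eq:measure}
 \Bigl|\frac1\eps\int\varphi\cdot\curl\beta\,dx-\int\varphi\cdot d\mu_\eps\Bigr|\le\eps^{s/2}[\varphi]_s .
\end{equation}
\end{proposition}

\begin{proof}
For each defective $T\in\calT$ pick $p_T\in\gamma$ with $|p_T-c_T|<\delta$. For each defective face $F$ pick one adjacent tetrahedron in $\calT$, and let $p_F$ be its point. If $F$ is a face of $T$, then $|p_T-p_F|\le4\delta<\alpha k$. By diluteness the two points lie on the same segment of $\gamma$, or on two segments which meet at an angle of at least $\alpha$. Hence there is a path $\Gamma_{T,F}\subseteq\gamma$ from $p_T$ to $p_F$ of length at most $4\delta/\sin\frac\alpha2\le c\eps/\alpha$. We define
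\[
 \mu_\eps:=\sum_{T,F}b_{T,F}\otimes\tau\,\calH^1\LL\Gamma_{T,F}.
\]
Its divergence is the sum of Dirac masses $b_{T,F}$ at $p_T$ and $-b_{T,F}$ at $p_F$. By \eqref{eq:cycle} they all cancel, except those at $p_F$ for faces which belong to only one tetrahedron $T\in\calT$. For these faces $c_T\notin\Omega_{4\delta}$ and $p_F\notin\Omega_{5\delta}$. Thus $\mu_\eps$ is divergence-free in $\Omega_{5\delta}$.

Since $\curl\beta$ is constant on $T$, the divergence theorem gives
\[
 \int_T\curl\beta\,dx=\eps\sum_Fb_{T,F}\otimes(c_F-p_T).
\]
We replace $\varphi$ by $\varphi(c_T)$ on $T$ and on $\Gamma_{T,F}$. With $N:=\sum|b_{T,F}|$ this yields
\begin{align*}
 \frac1\eps\int\varphi\cdot\curl\beta\,dx&=\sum_{T,F}b_{T,F}\cdot\varphi(c_T)(c_F-p_T)+O\bigl(N\eps^{1+s}[\varphi]_s\bigr),\\
 \int\varphi\cdot d\mu_\eps&=\sum_{T,F}b_{T,F}\cdot\varphi(c_T)(p_F-p_T)+O\bigl(N(\eps/\alpha)^{1+s}[\varphi]_s\bigr).
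\end{align*}
The two sums differ by $\sum b_{T,F}\cdot\varphi(c_T)(c_F-p_F)$. A face of only one tetrahedron of $\calT$ does not contribute, since then $\varphi(c_T)=0$. A face $F=T\cap T'$ contributes $b_{T,F}\cdot(\varphi(c_T)-\varphi(c_{T'}))(c_F-p_F)$, which is $O(|b_{T,F}|\eps^{1+s}[\varphi]_s)$. By \eqref{eq:global} the total error is at most $c\,\eps^s\ell\alpha^{-2}[\varphi]_s$, and \eqref{eq:dilute} gives \eqref{eq:measure}.
\end{proof}

\section{The line-tension energy}\label{sec:line}

\subsection{Straight dislocations and relaxation}

Given $t\in S^2$, we use cylindrical coordinates $(r,\theta,z)$ with right-handed frame $(e_r,e_\theta,t)$. The energy $\psi=\psi_\C$ of a straight dislocation is defined by \cite[Lemma~5.1]{CGO15}
\begin{equation}\label{eq:psi}
 \psi(b,t):=\min\Bigl\{\int_0^{2\pi}W(A)\,d\theta:\ A(\theta)=f(\theta)\otimes e_\theta+g\otimes e_r,\ \int_0^{2\pi}f\,d\theta=b\Bigr\},
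\end{equation}
where $f\in L^2((0,2\pi);\R^3)$ and $g\in\R^3$. The strain of the dislocation is $A(\theta)/r$, with $A$ the minimizer.

\begin{lemma}\label{lem:psi}
The function $\psi$ is continuous and $|b|^2/c\le\psi(b,t)\le c|b|^2$. The minimizer $A$ is smooth and periodic, and $|A|+|A'|\le c|b|$. There is $\lambda\in\R^3$ such that $G:=\C A$ satisfies
\begin{equation}\label{eq:EL}
 Ge_\theta=\lambda,\qquad\int_0^{2\pi}Ge_r\,d\theta=0,\qquad\lambda\cdot b=2\psi(b,t).
\end{equation}
\end{lemma}

\begin{proof}
The $rr$ and $rz$ entries of $\sym A$ control $g$ after integration in $\theta$, and the other entries then control $f$. Hence the functional is comparable to $\|f\|_{L^2}^2+|g|^2$, uniformly in $t$, and it depends continuously on the frame. This gives existence of the minimizer and the assertions on $\psi$. The first two identities in \eqref{eq:EL} are the Euler--Lagrange equations. They imply $\int G\cdot A\,d\theta=\lambda\cdot b$, and $|\lambda|\le c|b|$. Finally, $f\mapsto\C(f\otimes e_\theta)e_\theta$ is uniformly positive definite, so the equation $Ge_\theta=\lambda$ can be solved for $f$. This gives the regularity.
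\end{proof}

For $\mu=b\otimes t\,\calH^1\LL\Gamma$ and a Borel set $\omega$ we write $F(\mu,\omega):=\int_{\Gamma\cap\omega}\psi(b,t)\,d\calH^1$. The relaxed density $\psi^\rel(b,t)$ is the infimum of $F(\mu,B_{1/2}(0))$ over all $\mu\in\MB(B_{1/2}(0))$ which agree with $b\otimes t\,\calH^1\LL\R t$ near the boundary of the ball. The functional $F^\rel$ is defined like $F$, with $\psi^\rel$ in place of $\psi$. Since $\psi(b,t)\ge|b|/c$ on $\calB$ and $\psi(0,t)=0$, the following results apply.

\begin{theorem}[{\cite[Theorem~3.1, Lemmas~3.2 and~2.3, Theorem~2.1]{CGMas}}]\label{thm:relax}
Let $\omega$ be a bounded Lipschitz open set with connected boundary.
\begin{enumerate}
\item $F^\rel(\cdot,\omega)$ is the lower semicontinuous envelope of $F(\cdot,\omega)$ on $\MB(\omega)$ for weak-$*$ convergence, and $\psi^\rel(b,t)\le c|b|$.
\item Every $\mu\in\MB(\omega)$ has an extension in $\MB(\R^3)$ which gives no mass to $\partial\omega$.
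\item For every $\mu\in\MB(\R^3)$ there are polyhedral measures $\nu_j\in\MB(\R^3)$ and $C^1$ diffeomorphisms $f_j$, with $f_j-\mathrm{id}\to0$ in $C^1(\R^3)$, such that $|\nu_j-(f_j)_\sharp\mu|(\R^3)\to0$. Here $(f_j)_\sharp\mu$ is the push-forward as a current.
\end{enumerate}
\end{theorem}

We need the following consequence, which in some form is used in all the upper bounds of \cite{CGO15,CGMar,CGO24}.

\begin{lemma}\label{lem:poly}
For every $\mu\in\MB(\Omega)$ there are polyhedral $\mu_j\in\MB(\R^3)$ which converge to $\mu$ as distributions in $\Omega$ and satisfy $\limsup_jF(\mu_j,\overline\Omega)\le F^\rel(\mu,\Omega)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:relax}(i) and a diagonal argument, it suffices to obtain the bound $F(\mu,\Omega)$. Extend $\mu$ by (ii) and take $\nu_j$ from (iii). Choose $c_1$ such that $\sum_i|n_i|\max_t\psi(\hat b_i,t)\le c_1|b|$ whenever $b=\sum_in_i\hat b_i$. The density $\psi^\flat:=\min\{\psi,c_1|b|\}$ is continuous in $t$, and equals $c_1|b|$ for all but finitely many $b\in\calB$. It is therefore Lipschitz in $b\in\calB$, and the corresponding functional satisfies
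\[
 \limsup_jF^\flat(\nu_j,\overline\Omega)=\limsup_jF^\flat((f_j)_\sharp\mu,\overline\Omega)\le F^\flat(\mu,\overline\Omega)\le F(\mu,\Omega).
\]
Replace each segment of $\nu_j$ on which $\psi>c_1|b|$ by $\sum_i|n_i|$ arcs with the same endpoints and multiplicities $\pm\hat b_i$. We take each arc to consist of two segments in general position, so that there are no overlaps. If the arcs are close enough to the original segment, the resulting $\mu_j$ has the same limit as $\nu_j$, and $F(\mu_j,\overline\Omega)\le F^\flat(\nu_j,\overline\Omega)+1/j$.
\end{proof}

\subsection{Korn's inequality}

\begin{lemma}\label{lem:korn}
Let $\omega$ be a bounded connected Lipschitz open set, $B\subset\subset\omega$ a ball and $1<p<\infty$. For $\beta\in L^1_\loc(\omega;\R^{3\times3})$, let $S$ be the average of $\skw\beta$ over $B$. Then
\[
 \|\beta-S\|_{L^p(\omega)}\le c(\omega,B,p)\bigl(\|\sym\beta\|_{L^p(\omega)}+\|\curl\beta\|_{W^{-1,p}(\omega)}\bigr).
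\]
\end{lemma}

\begin{proof}
The expression $\partial_k(\skw\beta)_{ij}-\partial_j(\sym\beta)_{ik}+\partial_i(\sym\beta)_{jk}$ is a linear combination of entries of $\curl\beta$. Hence the right-hand side controls $\|D\skw\beta\|_{W^{-1,p}(\omega)}$. We conclude by the Lions--Ne\v cas lemma \cite{AG}: a distribution $w$ with $Dw\in W^{-1,p}(\omega)$ belongs to $L^p(\omega)$, and its distance from the constants in $L^p(\omega)$ is at most $c\|Dw\|_{W^{-1,p}(\omega)}$.
\end{proof}

\subsection{The energy near a segment}\label{sec:segment}

We return to the setting of Section~\ref{sec:fields}. Let $a\in\gamma$ be such that $B_{4R}(a)\subseteq\Omega_{5\delta}$ and $\gamma\cap B_{4R}(a)$ is a diameter of this ball, with direction $t$. Since $\mu_\eps$ is divergence-free, its multiplicity $b\in\calB$ is constant on the diameter. In cylindrical coordinates centered at $a$ we define
\[
 \chi_a:=\chi_1(z)\chi_2(r),\qquad\chi_1(z):=(1-|z|/R)_+ .
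\]
Here $\chi_2$ is continuous, equals $1$ on $[16\delta,R/2]$, vanishes outside $(8\delta,R)$, and is affine on the two remaining intervals.

\begin{lemma}\label{lem:cell}
In this situation,
\[
 \int\chi_aW(P\xi)\,dx\ge(1-o(1))\,\eps^2\ell R\,\psi(b,t)-c\,\ell^{-1/2}E_\eps[\xi,B_{4R}(a)].
\]
\end{lemma}

\begin{proof}
We may assume $b\ne0$, so that $|b|\ge1/c$. We write $\chi:=\chi_a$, $\psi:=\psi(b,t)$ and $E_a:=E_\eps[\xi,B_{4R}(a)]$.

\emph{Step 1. Rigidity outside the core.} Take Cartesian coordinates with origin $a$ and $e_3=t$. For $\nu\in\{\pm e_1,\pm e_2\}$ consider the box
\[
 U_\nu:=\{4\delta<x\cdot\nu<4\delta+2R,\ |x\cdot(t\times\nu)|<2R,\ |z|<2R\}.
\]
The four boxes are similar to a fixed one, and $\curl\beta=0$ on each. By Lemmas~\ref{lem:korn} and~\ref{lem:basic}(i), there are skew matrices $S_\nu$ with $\|\beta-S_\nu\|_{L^2(U_\nu)}^2\le cE_a$. Neighbouring boxes overlap in a volume of at least $R^3$, so we can use the same matrix $S$ for all four. Since $6/\sqrt2>4$, the boxes cover $V:=B_{2\delta}(\supp\chi)$. Hence
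\begin{equation}\label{eq:localkorn}
 \|\beta-S\|_{L^2(V)}\le cE_a^{1/2}.
\end{equation}

\emph{Step 2. The test stress.} Let $A$, $G$ and $\lambda$ be as in Lemma~\ref{lem:psi}. The field $\sigma:=G(\theta)/r$ is symmetric. By \eqref{eq:EL}, $H(\theta):=\int_0^\theta Ge_r\,d\theta'$ is periodic. The field $\Psi:=H\otimes t+Gt\otimes e_\theta$ depends only on $\theta$, obeys $|\Psi|\le c|b|$, and for $r>0$
\[
 \curl\Psi=\frac{Ge_r\otimes e_r+Gt\otimes t}r=\sigma-\frac{\lambda\otimes e_\theta}r .
\]
With $\Phi(r):=\int_r^\infty\chi_2(r')\,dr'/r'$, and taking the cross product row by row, we obtain
\[
 \chi\sigma=\curl\bigl(\chi\Psi+\chi_1\Phi\,\lambda\otimes t\bigr)-D\chi\times\Psi .
\]
We pair this identity with $\beta-S$ and integrate by parts. In $B_{2R}(a)$, $\curl\beta$ is supported in $\{r\le2\delta\}$, where $\chi=0$ and $\Phi=\Phi(0)$. Using $\sigma\cdot S=0$, $\|D\chi\|_{L^2}\le cR^{1/2}$ and \eqref{eq:localkorn}, we find
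\[
 \int\chi\sigma\cdot\beta\,dx=\Phi(0)\int\chi_1\chi_3(\lambda\otimes t)\cdot\curl\beta\,dx+O\bigl(|b|R^{1/2}E_a^{1/2}\bigr),
\]
where $\chi_3(r):=\min\{1,(2-2r/R)_+\}$. By \eqref{eq:measure} with $s=1$, the integral on the right equals
\[
 \eps\bigl(R\,\lambda\cdot b+O(\eps^{1/2}|b|/R)\bigr)=2\eps R\,\psi\,(1+o(1)).
\]
Since $\eps\|D(\chi\sigma)\|_{L^2}\le c|b|R^{1/2}$, Lemma~\ref{lem:compare} with $p=2$ and \eqref{eq:localkorn} allow us to replace $\beta$ by $P\xi$, with an error of the same size as before. Thus
\begin{equation}\label{eq:test}
 \int\chi\sigma\cdot P\xi\,dx=2\eps R\,\Phi(0)\,\psi\,(1+o(1))+O\bigl(|b|R^{1/2}E_a^{1/2}\bigr).
\end{equation}

\emph{Step 3. Conclusion.} Expanding $W(P\xi-\eps A/r)\ge0$ gives
\[
 W(P\xi)\ge\eps\,\sigma\cdot P\xi-\eps^2W(A/r).
\]
We multiply by $\chi$ and integrate. As $\int\chi W(A/r)\,dx=R\,\Phi(0)\psi$ and $\Phi(0)=\log(R/\delta)+O(1)=(1+o(1))\ell$, we deduce from \eqref{eq:test} that
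\[
 \int\chi W(P\xi)\,dx\ge(1-o(1))\,\eps^2\ell R\,\psi-c\,\eps|b|R^{1/2}E_a^{1/2}.
\]
The last term is at most $\eps^2\ell^{1/2}R|b|^2+c\,\ell^{-1/2}E_a$, and $|b|^2\le c\psi$.
\end{proof}

\begin{proposition}\label{prop:tube}
Let $\omega\subset\subset\Omega$. For $\eps$ small, depending on $\omega$,
\[
 F(\mu_\eps,\omega)\le\frac1{\eps^2\ell}\int_{\Omega_{2\delta}\cap B_R(\gamma)}W(P\xi)\,dx+o(1).
\]
In particular, $|\mu_\eps|(\omega)\le c$ with a constant that does not depend on $\omega$.
\end{proposition}

\begin{proof}
Cut the segments of $\gamma$ into pieces of length between $k$ and $2k$, and keep those which meet $\omega$. On each such piece $I$ the multiplicity of $\mu_\eps$ is constant. We choose at least $(1-2\alpha)\calH^1(I)/R$ points $a\in I$, with spacing $R$ and at distance at least $\alpha k$ from the ends of $I$. By diluteness, $\dist(a,\gamma\setminus I)\ge\alpha^2k/2\ge8R$. Hence Lemma~\ref{lem:cell} applies at all these points, and balls $B_{4R}(a)$ belonging to different pieces are disjoint. It follows that the balls have bounded overlap and that $\sum_a\chi_a\le1$, with $\sum_a\chi_a=0$ outside $B_R(\gamma)$. Summing over $a$ and using \eqref{eq:bound},
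\[
 \int_{\Omega_{2\delta}\cap B_R(\gamma)}W(P\xi)\,dx\ge(1-o(1))\,\eps^2\ell\,F(\mu_\eps,\omega)-c\,\eps^2\ell^{1/2}.
\]
By \eqref{eq:P} the left-hand side is at most $M\eps^2\ell$, and both assertions follow.
\end{proof}

\section{The $\Gamma$-convergence result}\label{sec:gamma}

From now on $\eps$ runs along an arbitrary sequence which tends to $0$. The limiting energy is
\[
 E_0[\eta,\mu]:=\int_\Omega W(\eta)\,dx+F^\rel(\mu,\Omega),
\]
and it is defined on the set $X$ of pairs $(\eta,\mu)\in L^2(\Omega;\R^{3\times3})\times\MB(\Omega)$ with $\curl\eta=0$. We say that $\xi_\eps\in\calA_\eps$ \emph{converges to $(\eta,\mu)$}, with skew matrices $S_\eps$, if
\begin{align}
 \frac{L\xi_\eps-S_\eps}{\eps\ell^{1/2}}&\weakto\eta\quad\text{in }L^p_\loc(\Omega;\R^{3\times3})\text{ for all }p\in[1,\tfrac32),\label{eq:conv1}\\
 \frac1\eps\curl L\xi_\eps&\to\mu\quad\text{as distributions in }\Omega.\label{eq:conv2}
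\end{align}

\begin{theorem}\label{thm:main}
Under the assumptions of Section~\ref{sec:model}, the following holds.
\begin{enumerate}
\item (Compactness) If $\xi_\eps\in\calA_\eps$ and $E_\eps[\xi_\eps,\Omega]\le M\eps^2\ell$, then a subsequence converges to some $(\eta,\mu)\in X$.
\item (Lower bound) If $\xi_\eps\in\calA_\eps$ converges to $(\eta,\mu)\in X$, then
\[
 E_0[\eta,\mu]\le\liminf_{\eps\to0}\frac{E_\eps[\xi_\eps,\Omega]}{\eps^2\ell}.
\]
\item (Upper bound) Let $(\eta,\mu)\in X$. If $\calB$ does not span $\R^3$, assume that
\begin{equation}\label{eq:periods}
 \eta^Ta\text{ is a gradient in $\Omega$ for every }a\perp\calB .
\end{equation}
Then there are $\xi_\eps\in\calA_\eps$ which converge to $(\eta,\mu)$ with $S_\eps=0$ and satisfy
\[
 \limsup_{\eps\to0}\frac{E_\eps[\xi_\eps,\Omega]}{\eps^2\ell}\le E_0[\eta,\mu].
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:periods}
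Condition \eqref{eq:periods} is automatic if $\Omega$ is simply connected. It does not appear in \cite{CGO24}, but it is necessary. Indeed, if $a\perp\calB$ and $\xi=d_\eps u-\xi^\pl$, then $a\cdot\xi=d_\eps(a\cdot u)$. On $\Omega_{3\delta}$, $(L\xi)^Ta$ is therefore the gradient of the piecewise affine interpolation of $a\cdot u$. Hence every limit in the sense of \eqref{eq:conv1} satisfies \eqref{eq:periods}. The field $a\otimes e_\theta/r$ on a solid torus around the axis is curl-free and violates it.
\end{remark}

The three parts are proved in the next three subsections. In the first two, $\gamma_\eps$, $\beta_\eps$ and $\mu_\eps$ denote the objects associated to $\xi_\eps$ in Section~\ref{sec:fields}.

\subsection{Compactness}

By Proposition~\ref{prop:tube}, $\limsup|\mu_\eps|(\omega)\le c$ for all $\omega\subset\subset\Omega$. In a basis of $\calB$, the components of $\mu_\eps$ are integer rectifiable currents without boundary in $\omega$. The Federer--Fleming compactness theorem \cite[Theorem~27.3]{Sim} states that such currents, if their masses are locally bounded, have a subsequence converging to a current of the same type. Thus, along a subsequence, $\mu_\eps$ converges locally weakly-$*$ to some $\mu\in\MB(\Omega)$. By \eqref{eq:measure} and the last estimate in \eqref{eq:global},
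\begin{equation}\label{eq:same}
 \frac1\eps\curl L\xi_\eps-\mu_\eps\to0\quad\text{as distributions in }\Omega,
\end{equation}
which proves \eqref{eq:conv2}.

Fix a ball $B\subset\subset\Omega$, and let $S_\eps$ be the average of $\skw\beta_\eps$ over $B$. Let $\omega$ be connected and Lipschitz with $B\subset\subset\omega\subset\subset\Omega$, and let $1<p<3/2$. Then $W^{1,p'}_0(\omega)$ embeds into $C^{0,s}$ with $s=1-3/p'>0$. Therefore \eqref{eq:measure} and the bound on $|\mu_\eps|(\omega)$ give $\|\curl\beta_\eps\|_{W^{-1,p}(\omega)}\le c(\omega,p)\,\eps$. Lemma~\ref{lem:korn} and \eqref{eq:global} now yield
\[
 \|\beta_\eps-S_\eps\|_{L^p(\omega)}+\|L\xi_\eps-S_\eps\|_{L^p(\omega)}\le c(\omega,p)\,\eps\ell^{1/2}.
\]
A diagonal subsequence satisfies \eqref{eq:conv1} for some $\eta$, which is also the limit of $(\beta_\eps-S_\eps)/(\eps\ell^{1/2})$. From \eqref{eq:conv2} we get $\curl\eta=0$, and from \eqref{eq:global} we get $\sym\eta\in L^2(\Omega;\R^{3\times3})$. Lemma~\ref{lem:korn}, applied on $\Omega$ with $p=2$, shows that $\eta\in L^2(\Omega;\R^{3\times3})$. \qed

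\subsection{Lower bound}

Passing to a subsequence, we may assume that the $\liminf$ is a finite limit. By \eqref{eq:P} it suffices to estimate the integral of $W(P\xi_\eps)$ inside and outside $B_R(\gamma_\eps)$.

By \eqref{eq:same}, \eqref{eq:conv2} and the bound on the masses, $\mu_\eps$ converges locally weakly-$*$ to $\mu$. Let $\omega\subset\subset\Omega$ be a finite union of balls with disjoint closures. Proposition~\ref{prop:tube} and Theorem~\ref{thm:relax}(i), applied on each ball, give
\begin{equation}\label{eq:inner}
 \liminf_{\eps\to0}\frac1{\eps^2\ell}\int_{\Omega_{2\delta}\cap B_R(\gamma_\eps)}W(P\xi_\eps)\,dx\ge F^\rel(\mu,\omega).
\end{equation}

For the outer part, fix $\varphi\in C^\infty_c(\Omega;\R^{3\times3})$ and let $\chi_\eps:=\min\{1,(\dist(\cdot,\gamma_\eps)/R-1)_+\}$. By \eqref{eq:volume}, $\chi_\eps\varphi\to\varphi$ in $L^q$ for all $q<\infty$. By \eqref{eq:conv1} and \eqref{eq:global}, $(\beta_\eps-S_\eps)/(\eps\ell^{1/2})\weakto\eta$ in $L^p_\loc$ for $p<3/2$. We apply Lemma~\ref{lem:compare} with $p=1$ to the symmetric field $\chi_\eps\C\varphi$, whose gradient is $O(1/R)$, and obtain
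\[
 \int\chi_\eps\C\varphi\cdot\frac{P\xi_\eps}{\eps\ell^{1/2}}\,dx=\int\chi_\eps\C\varphi\cdot\frac{\beta_\eps-S_\eps}{\eps\ell^{1/2}}\,dx+O\Bigl(\frac\eps R\Bigr)\to\int\C\varphi\cdot\eta\,dx .
\]
Since $W(A)\ge\C\varphi\cdot A-W(\varphi)$ for every matrix $A$,
\begin{equation}\label{eq:outer}
 \liminf_{\eps\to0}\frac1{\eps^2\ell}\int_{\Omega_{2\delta}\setminus B_R(\gamma_\eps)}W(P\xi_\eps)\,dx\ge\int_\Omega\bigl(\C\varphi\cdot\eta-W(\varphi)\bigr)\,dx .
\end{equation}
We add \eqref{eq:inner} and \eqref{eq:outer}, and let $\varphi\to\eta$ in $L^2$. By the Vitali--Besicovitch covering theorem, the supremum of $F^\rel(\mu,\omega)$ over the sets $\omega$ above is $F^\rel(\mu,\Omega)$. \qed

\subsection{Upper bound}

\emph{Step 1. Reductions.} Fix a countable dense set of test functions in $C_c^\infty(\Omega;\R^{3\times3})$. Testing with them defines a metric on pairs of distributions. Let $E''(\eta,\mu)$ be the infimum of $\limsup E_\eps[\xi_\eps,\Omega]/(\eps^2\ell)$ over all $\xi_\eps\in\calA_\eps$ such that $(L\xi_\eps/(\eps\ell^{1/2}),\curl L\xi_\eps/\eps)\to(\eta,\mu)$ in this metric. By the usual diagonal argument, $E''$ is lower semicontinuous and the infimum is attained.

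It suffices to prove $E''\le E_0$. Indeed, an optimal sequence then satisfies \eqref{eq:bound}. By part (i), each of its subsequences has a further subsequence which converges to some $(\eta',\mu')$ with matrices $S_\eps$. Comparing the limits shows that $\mu'=\mu$ and that $S_\eps/(\eps\ell^{1/2})$ converges to the constant $\eta-\eta'$. Hence \eqref{eq:conv1} and \eqref{eq:conv2} hold for the whole sequence with $S_\eps=0$.

Since $\Omega$ is Lipschitz, there are smooth diffeomorphisms, arbitrarily $C^1$-close to the identity, which map $\overline\Omega$ into $\Omega$ (see for example \cite{EG}). Pulling back the rows of $\eta$ as $1$-forms and mollifying, we approximate $\eta$ in $L^2(\Omega)$ by fields which are smooth and curl-free, and satisfy \eqref{eq:periods}, on a smooth bounded neighbourhood $U$ of $\overline\Omega$. In view of Lemma~\ref{lem:poly}, it is therefore enough to show that
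\begin{equation}\label{eq:goal}
 E''(\eta,\mu)\le\int_\Omega W(\eta)\,dx+F(\mu,\overline\Omega)
\end{equation}
for such $\eta$ and for polyhedral $\mu=\sum_ib_i\otimes t_i\,\calH^1\LL\gamma_i\in\MB(\R^3)$. We take $b_i\ne0$ and segments $\gamma_i$ which meet only at endpoints, and set $\gamma:=\bigcup_i\gamma_i$ and $d:=\dist(\cdot,\gamma)$.

The right-hand side of \eqref{eq:goal} is upper semicontinuous under translations of $\mu$. After a small generic translation we may thus assume that $\gamma$ avoids the countably many segments $[x,x+\eps h]$ with $x\in\eps\calL$ and $h\in\calN$. Since $\calH^2(\partial\Omega)<\infty$, we may also assume that $\gamma\cap\partial\Omega$ is finite. Then the closure of $\gamma\cap\Omega$ is $(k_\eps,\alpha_\eps)$-dilute for small $\eps$. From now on constants may depend on $\eta$ and $\mu$.

\emph{Step 2. Continuum fields.} By de Rham's theorem, $\eta=Dw+\sum_ja_j\otimes\omega_j$ on $U$, with finitely many smooth curl-free vector fields $\omega_j$ which have integer periods and are independent modulo gradients. By \eqref{eq:periods}, the vectors $a_j$ lie in the real span of $\calB$. Choose $a_{j,\eps}\in\calB$ at bounded distance from $\ell^{1/2}a_j$, and set
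\[
 \eta_\eps:=\ell^{1/2}Dw+\sum_ja_{j,\eps}\otimes\omega_j .
\]
This field is curl-free, has periods in $\calB$, and $\eta_\eps-\ell^{1/2}\eta$ is bounded in $C^1$ near $\overline\Omega$.

The dislocations are carried by the Biot--Savart field
\[
 \beta^0(x):=\sum_ib_i\otimes\frac1{4\pi}\int_{\gamma_i}\frac{t_i\times(x-y)}{|x-y|^3}\,d\calH^1(y).
\]
It satisfies $\curl\beta^0=\mu$, $|\beta^0|\le c/d$ and $|D\beta^0|\le c/d^2$. By Amp\`ere's law its circulations in $\R^3\setminus\gamma$ belong to $\calB$. Its line integral along any segment $I$ which avoids $\gamma$ is bounded by $\frac12\sum_i|b_i|$. Indeed, the $i$-th double integral is, up to sign, the solid angle under which the parallelogram $I-\gamma_i$ is seen from the origin.

We next correct the angular profile of $\beta^0$. Fix a small $\kappa>0$, and let $\gamma_i^\kappa$ be $\gamma_i$ without the two end pieces of length $\kappa$. Choose $\chi_i\in C^\infty_c(\R^3;[0,1])$ equal to $1$ near $\gamma_i^\kappa$ and supported in a thin cylinder around a compact part of the interior of $\gamma_i$. We take these cylinders disjoint from each other and from the other segments. Let $A_i=f_i\otimes e_\theta+g_i\otimes e_r$ be the minimizer in \eqref{eq:psi} for $(b_i,t_i)$. Using in each term the cylindrical coordinates of $\gamma_i$, we define
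\[
 v:=\sum_i\chi_i\Bigl(g_i\log r+\int_0^\theta\Bigl(f_i-\frac{b_i}{2\pi}\Bigr)d\theta'\Bigr),\qquad\beta^1:=\beta^0+Dv .
\]
Then $v\in W^{1,1}(\R^3;\R^3)$ and $\curl\beta^1=\mu$. Moreover $|\beta^1|\le c_\kappa/d$ and $|D\beta^1|\le c_\kappa/d^2$.

On $\supp\chi_i$ the difference $\beta^0-b_i\otimes e_\theta/(2\pi r)$ is bounded. Hence $\beta^1$ differs by an $L^2$ function from $\sum_i\chi_iA_i/r+(1-\sum_i\chi_i)\beta^0$. The latter field equals $A_i/r$ near $\gamma_i^\kappa$, and is bounded by $c/d$ with $c$ independent of $\kappa$. Integration in cylindrical coordinates gives
\begin{equation}\label{eq:contenergy}
 \limsup_{\eps\to0}\frac1\ell\int_{B_\delta(\Omega)\setminus B_{2\delta}(\gamma)}W(\beta^1)\,dx\le F(\mu,B_\kappa(\Omega))+c\kappa .
\end{equation}

\emph{Step 3. Discretization.} Let $v_\eps$ be defined like $v$, with $\log\max\{r,\delta\}$ in place of $\log r$. For $(x,h)\in\Bo$ we set
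\[
 \xi_\eps(x,h):=\int_{[x,x+\eps h]}(\beta^0+\eta_\eps)\tau\,d\calH^1+v_\eps(x+\eps h)-v_\eps(x).
\]
The circulation of $\xi_\eps$ along a closed path is $\eps$ times that of $\beta^0+\eta_\eps$. It thus belongs to $\eps\calB$, and it vanishes if the path lies on a line, or in a ball contained in $\Omega\setminus\gamma$. Therefore Lemma~\ref{lem:gauge} applies and $\Core(\xi_\eps)\subseteq B_{k_*\eps}(\gamma\cap\Omega)$, so that $\xi_\eps\in\calA_\eps$ for small $\eps$.

By the solid angle bound and the truncation of the logarithm, $|\xi_\eps|\le c_\kappa$ on all bonds. If $d(x)\ge2\delta$, then for every bond $(x',h)$ whose endpoints are within distance $\delta$ of $x$,
\begin{equation}\label{eq:taylor}
 |\xi_\eps(x',h)-\eps(\beta^1+\eta_\eps)(x)h|\le c_\kappa\eps^2\bigl(d(x)^{-2}+\ell^{1/2}\bigr).
\end{equation}
We also have $|B_{2\delta}(\gamma)|\le c\eps^2$. Since $L\xi$ is linear in the edge values and $L\xi^A=A$, these estimates imply
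\[
 \|L\xi_\eps/\eps-\beta^1-\eta_\eps\|_{L^1(\omega)}\le c_\kappa\eps\ell\qquad\text{for }\omega\subset\subset\Omega\text{ and small }\eps .
\]
Hence $L\xi_\eps/(\eps\ell^{1/2})\to\eta$ and $\curl L\xi_\eps/\eps\to\mu$ as distributions.

\emph{Step 4. The energy.} The energy $E_\eps[\xi_\eps,\Omega]$ is the integral of $\EC[(\xi_\eps)_{[x]}]/|T_*|$ over a union of cells contained in $B_\delta(\Omega)$. The part in $B_{2\delta}(\gamma)$ is at most $c_\kappa\eps^2$. On the rest we use \eqref{eq:taylor}, the triangle inequality for the seminorm $\EC^{1/2}$, and $\int_{\{d\ge2\delta\}}d^{-4}dx\le c\eps^{-2}$. This gives
\[
 E_\eps[\xi_\eps,\Omega]^{1/2}\le\eps\Bigl(\int_{B_\delta(\Omega)\setminus B_{2\delta}(\gamma)}W(\beta^1+\eta_\eps)\,dx\Bigr)^{1/2}+c_\kappa\eps .
\]
The mixed term $\int\C\beta^1\cdot\eta_\eps\,dx$ is $O(\ell^{1/2})$, because $\beta^1$ is locally integrable. With \eqref{eq:contenergy} we conclude that
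\[
 E''(\eta,\mu)\le\int_\Omega W(\eta)\,dx+F(\mu,B_\kappa(\Omega))+c\kappa .
\]
Letting $\kappa\to0$ proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\appendix
\section{Notation}

\noindent\emph{Scales.} $\eps$ is the lattice spacing, $\delta=m\eps$ the core radius, $R=(\alpha_\eps k_\eps)^2$ the radius of the cylinders, and $\ell=\log\frac1\eps$.

\smallskip\noindent\emph{Fields.} $\xi$ is the discrete strain, $L\xi$ its least-squares interpolation, $P\xi$ its projection onto homogeneous strains, and $\beta$ its Whitney interpolation. The face circulations are $\eps b_{T,F}$, and $\mu_\eps$ is the measure of Proposition~\ref{prop:measure}.

\smallskip\noindent\emph{Energies.} $\EC$ and $E_\eps$ are the cluster energy and the total energy, and $W$ is the elastic energy density. $F$ and $F^\rel$ are the line energies with densities $\psi$ and $\psi^\rel$, and $E_0$ is the $\Gamma$-limit.

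\end{document}
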